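\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thmINTRO}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ca{\mathcal{A}}
\def\ce{\mathcal{E}}
\def\cp{\mathcal{P}}
\def\qi{\mathbf{i}}
\def\qj{\mathbf{j}}
\def\qk{\mathbf{k}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\std}{\mathrm{st}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Stair}{\operatorname{Stair}}
\newcommand{\rmax}{\operatorname{\widetilde{max}}}

\begin{document}

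\title{A short proof of the staircase for Katok's examples and equivariant ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adaloglou and Hauber showed that symplectic embeddings of Katok's codisc bundles into the round codisc bundle of $S^2$ or $\R P^2$ are governed by an infinite staircase, and that this problem is equivalent to a singular and to an equivariant ellipsoid embedding problem.
We give a short proof of these results, without neck-stretching, almost toric mutations or inflation.
The embeddings come from a polynomial recursion, each obstruction comes from one homology class, and the equivalence comes from pushing a holomorphic sphere along a gradient flow.
The proof also gives the staircase for the scalar action of $\Z_n$ for every $n\geq 2$, which answers one of their questions.
\end{abstract}

\maketitle

\section{Introduction}

Since Gromov's work \cite{Gro85}, embedding problems have been a basic way to measure symplectic rigidity; see the survey \cite{Sch18}.
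McDuff and Schlenk \cite{McDSch12} found an infinite staircase in the problem of embedding four-dimensional ellipsoids into a ball.
Adaloglou and Hauber \cite{AH26} recently found another one for the codisc bundles of Katok's Finsler metrics \cite{Ka74}, and related it to equivariant embeddings of ellipsoids.
This note gives a short proof of their theorems which treats $S^2$ and $\R P^2$ together.

On the cotangent bundle of the unit sphere $S^2$, let $H$ be $2\pi$ times the round norm and let $I$ be $2\pi$ times the angular momentum about a fixed axis.
For $\alpha,\beta>0$, Katok's cometric is
\[
 F^*_{\alpha,\beta}=\frac{H-I}{2\alpha}+\frac{H+I}{2\beta}.
\]
Put $L_2=S^2$ and $L_4=\R P^2$.
Let $D_2(\alpha,\beta)=\{F^*_{\alpha,\beta}\leq1\}\subseteq T^*L_2$, and let $D_4(\alpha,\beta)\subseteq T^*L_4$ be the antipodal quotient of $D_2(2\alpha,2\beta)$.
The symplectic cuts of the round bundles $D_n(1,1)$ along their boundaries are $X_2=\C P^1(1)\times\C P^1(1)$ and $X_4=\C P^2(2)$, where the number in brackets is the area of a line \cite{Aud07,OaUs16}.
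Writing $\hookrightarrow$ for the existence of a symplectic embedding, we set, for $n\in\{2,4\}$,
\[
 \ce_n=\{(\alpha,\beta)\mid D_n(\alpha,\beta)\hookrightarrow D_n(1,1)\},\qquad
 \ca_n=\{(\alpha,\beta)\mid D_n(\alpha,\beta)\hookrightarrow X_n\}.
\]
Next, for any $n\geq2$, let the group $\Z_n$ of $n$th roots of unity act on $\C^2$ by scalars, and let
\[
 Q_{\alpha,\beta}(z)=\frac{\pi|z_1|^2}{\alpha}+\frac{\pi|z_2|^2}{\beta},\qquad
 E(\alpha,\beta)=\{Q_{\alpha,\beta}\leq1\},\qquad B(\lambda)=E(\lambda,\lambda).
\]
We define
\begin{align*}
 \ce^\eq_n&=\{(\alpha,\beta)\mid E(\alpha,\beta)\hookrightarrow B(1)\text{ equivariantly}\},\\
 \ce^\sing_n&=\{(\alpha,\beta)\mid E(\alpha,\beta)/\Z_n\hookrightarrow B(1)/\Z_n\text{ as orbifolds}\}.
\end{align*}
In \cite{AH26} these sets carry the index $(2;1,1)$ when $n=2$ and the index $(2,1)$ when $n=4$.

\begin{thmINTRO}[Sections \ref{sec:push} and \ref{sec:centre}]\label{thm:dictionary}
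For every $n\geq2$ we have $\ce^\sing_n=\ce^\eq_n$.
For $n\in\{2,4\}$ we have $\ce_n=\ca_n=\ce^\sing_n=\ce^\eq_n$.
\end{thmINTRO}

The main point is to move the divisor at infinity off an embedded ellipsoid.
In \cite{AH26} such a divisor is built from a configuration of spheres found by neck-stretching, using a smoothing theorem for symplectic divisors.
We only need a holomorphic sphere that misses the \emph{centre} of the ellipsoid.
The gradient flow of $Q_{\alpha,\beta}$ then pushes it out through symplectic spheres.
For a ball, the maps we use are radial rescalings like those of McDuff and Polterovich \cite{MP94}.
The other step, making an embedding standard near its core and then exchanging cores, is an idea of \cite{AH26}.

To state the staircase, define $(l_i)_{i\in\Z}$ by
\begin{equation}\label{eq:recursion}
 l_0=l_1=1,\qquad l_{i-1}+l_{i+1}=(n+2)\,l_i,
\end{equation}
and put
\[
 \square_i=\Big(0,\frac{l_{i+1}}{l_i}\Big)\times\Big(0,\frac{l_i}{l_{i+1}}\Big),\qquad
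 \Stair(n)=\bigcup_{i\in\Z}\square_i,\qquad
 \sigma_n=\frac{n+2+\sqrt{n^2+4n}}{2}.
\]
In particular $\sigma_2=2+\sqrt3$ and $\sigma_4=3+2\sqrt2$.

\begin{thmINTRO}[Section \ref{sec:staircase}]\label{thm:staircase}
For every $n\geq2$ we have $\ce^\eq_n\cap(0,\sigma_n)^2=\Stair(n)$.
\end{thmINTRO}

For $n\in\{2,4\}$ our two theorems together are Theorems 1--4 of \cite{AH26}.
The staircase for $\ca_4$ is due to Adaloglou, Brendel, Evans, Hauber and Schlenk \cite{ABEHS25}.
For the remaining $n$, Theorem \ref{thm:staircase} answers open question b) of \cite{AH26}.

The proofs in \cite{ABEHS25,AH26} first show that embeddings are unique up to symplectomorphism, and then read off the staircase from almost toric diagrams.
We bypass this uniqueness statement, and do not recover it.
Our embeddings come from polynomials that satisfy an exchange relation.
For $n=1$ these define the cuspidal curves of Kashiwara \cite{Kas87} and Orevkov \cite{Or02}, with the recursion given in \cite{FLMN06}; McDuff and Siegel \cite{McDSie25} used those curves to explain the Fibonacci staircase.
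The passage from singular K\"ahler potentials to embeddings is also a known method \cite{MP94,WN15,EV18,LW23,Ev26}, and we prove the equivariant case that we need.
Our obstruction follows McDuff's decomposition of an ellipsoid into balls \cite{McD09}.
Trejos \cite{Tre25} used the same decomposition for singular ellipsoids to study their ECH capacities; see also \cite{Fer24}.

Apart from standard symplectic techniques and the basic theory of closed holomorphic spheres, we rely on two results.
One is a consequence of Seiberg--Witten theory (Theorem \ref{thm:SW}).
The other is the uniqueness of the Lagrangians $L_n\subseteq X_n$ (Theorem \ref{thm:Lag}), which is needed only for $\ce_n$ and $\ca_n$.

\subsection*{Open questions}
We say nothing about the shape of these sets outside $(0,\sigma_n)^2$, nor about non-scalar actions, so questions a) and c) of \cite{AH26} are not addressed here.
Lemmas \ref{lma:pole} and \ref{lma:push} do not use that the action is scalar, only that it is diagonal.
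Is there an analogue of the polynomials of Lemma \ref{lma:polynomials} for other weights?

\section{Background}

\subsection{Notation}
As in \cite{AH26}, an embedding of a compact domain is understood to be defined on an open neighbourhood.
So all our sets of pairs $(\alpha,\beta)$ are open, and are preserved by decreasing $\alpha$ or $\beta$.
Induction on \eqref{eq:recursion} gives
\begin{equation}\label{eq:identities}
 l_{1-i}=l_i>0,\qquad l_i\equiv1 \pmod n,\qquad l_{i-1}l_{i+1}=l_i^2+n.
\end{equation}
Hence the ratios $l_{i+1}/l_i$ increase strictly, with limits $1/\sigma_n$ and $\sigma_n$ as $i\to-\infty$ and $i\to+\infty$.
We identify homology classes with their Poincar\'e duals.

\subsection{Orbifold objects}
Let $o$ be the cone point of $\C^2/\Z_n$.
A symplectic orbifold embedding fixes $o$ and is a symplectic embedding away from $o$.
Near $o$ it lifts to a symplectic embedding that intertwines the actions of $\Z_n$ up to an automorphism of $\Z_n$.
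Clearly $\ce_n^\eq\subseteq\ce_n^\sing$.

Let $P_n$ be the symplectic cut of $B(1)/\Z_n$ along its boundary.
This is the weighted projective plane $\mathbb P(1,1,n)$.
It is the union of $\Int B(1)/\Z_n$ and a symplectic sphere $\Sigma_\infty$ of area $1$ and square $n$.

\begin{definition}
A symplectic embedding of $E(\alpha,\beta)/\Z_n$ into $P_n$ is \emph{centred} if it is the identity near $o$.
Let $\cp_n$ be the set of $(\alpha,\beta)$ for which a centred embedding exists.
\end{definition}

Resolving $o$ turns $P_n$ into the $n$th Hirzebruch surface $M$, with an exceptional sphere $Z$.
The group $H_2(M;\Z)$ is generated by $S=[\Sigma_\infty]$ and the fibre class $F$, and
\begin{equation}\label{eq:classes}
 Z=S-nF,\quad S^2=n=-Z^2,\quad S\cdot Z=0,\quad c_1(M)=\tfrac1n\big((n+2)S+(n-2)Z\big).
\end{equation}
Symplectically, $M$ is obtained by removing $\Int B(\varepsilon)/\Z_n$ from $P_n$ and collapsing the Hopf circles on the boundary.
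The resulting form has class $\frac1n(S-\varepsilon Z)$.

\subsection{Katok's codisc bundles}
The following is the well-known quaternionic double cover; compare Harris and Paternain \cite{HaPa08}.

\begin{lemma}\label{lma:cover}
For $n\in\{2,4\}$ there is a diffeomorphism $(\C^2\setminus0)/\Z_n\to T^*L_n\setminus L_n$ that pulls the canonical form back to $n\,\omega_\std$ and takes $(E(\alpha,\beta)\setminus 0)/\Z_n$ to $D_n(\alpha,\beta)\setminus L_n$ for all $\alpha,\beta$.
\end{lemma}

\begin{proof}
Write $w=z_1+z_2\qj\in\mathbb H$, and regard $S^2$ as the sphere of imaginary unit quaternions, with axis $\qi$.
The map
\[
 w\longmapsto(\mathbf q,\mathbf p)=\Big(\frac{\bar w\,\qk\,w}{|w|^2},\ \frac n4\,\bar w\,\qj\,w\Big)
\]
is a double cover of $T^*S^2\setminus S^2$ with deck transformation $w\mapsto-w$.
The map $w\mapsto\qi w$ covers the antipodal map $(\mathbf q,\mathbf p)\mapsto(-\mathbf q,-\mathbf p)$.
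On $\{|w|=1\}$ put $\xi=dw\,\bar w$.
Then $d\mathbf q=\bar w[\qk,\xi]w$, so
\[
 \langle\mathbf p,d\mathbf q\rangle=\tfrac n4\langle\qj,[\qk,\xi]\rangle=\tfrac n2\langle\qi w,dw\rangle .
\]
By homogeneity the outer terms agree on all of $\mathbb H\setminus0$, and the right-hand side is a primitive of $n\,\omega_\std$.
Since $\mathbf q\times\mathbf p=-\frac n4\bar w\,\qi\,w$, we find $H-I=n\pi|z_1|^2$ and $H+I=n\pi|z_2|^2$.
So $F^*_{\alpha,\beta}$ pulls back to $\frac n2Q_{\alpha,\beta}$.
\end{proof}

We use this map to identify $X_n\setminus L_n$ with $P_n\setminus\{o\}$.
The factor $n$ affects domain and target alike, so we ignore it.
An embedding of $D_n(1,1)$'s subdomains with open image avoids the boundary of the target, and the same holds for any $D_n(\alpha,\beta)$; thus $\ce_n\subseteq\ca_n$.

\begin{remark}
In \cite{AH26} the set $\ca_n$ is written with an almost toric domain $W(\alpha,\beta)$ in place of $D_n(\alpha,\beta)$.
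We do not use this model, but recall the argument given there that the two are symplectomorphic.
Slide the nodes into a small $W(\varepsilon,\varepsilon)$.
Outside it, action--angle coordinates identify the two domains.
Cutting $W(\varepsilon,\varepsilon)$ and $D_n(\varepsilon,\varepsilon)$ along their boundaries gives two closed manifolds with the same $b_2$.
Each contains a symplectic sphere of square $n$ with exact complement, and the two spheres have the same area.
Such pairs are symplectomorphic by \cite[Theorem 1.4 and Corollary 1.5]{McD90}.
The symplectomorphism group of the sphere and the gauge group of its normal bundle are connected.
So the two identifications can be matched near the sphere, and then they glue.
\end{remark}

\section{\texorpdfstring{$\ce_n^\eq$}{The equivariant problem} has a staircase structure}\label{sec:staircase}

Theorem \ref{thm:staircase} follows from two propositions.

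\begin{proposition}\label{prop:construction}
For every $j\in\Z$ we have $\square_j\subseteq\ce_n^\eq$.
\end{proposition}

\begin{proposition}\label{prop:obstruction}
For every $i\in\Z$ we have $(l_i/l_{i-1},\,l_i/l_{i+1})\notin\cp_n$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:staircase}]
Proposition \ref{prop:construction} gives one inclusion.
Let $(\alpha,\beta)\in(0,\sigma_n)^2\setminus\Stair(n)$.
For very negative $i$ we have $\beta<l_i/l_{i+1}$, and hence $\alpha\geq l_{i+1}/l_i$.
As $\alpha<\sigma_n$, there is therefore a smallest $i$ with $\alpha<l_{i+1}/l_i$.
For this $i$ we have $\alpha\geq l_i/l_{i-1}$ and $\beta\geq l_i/l_{i+1}$, so $(\alpha,\beta)\notin\cp_n$ by Proposition \ref{prop:obstruction}.
Finally, $\ce_n^\eq\subseteq\cp_n$ by Proposition \ref{prop:centre}, whose proof is independent of this section.
\end{proof}

By the symmetry $z_1\leftrightarrow z_2$ and $l_{1-i}=l_i$, it suffices to prove the propositions for $j\geq0$ and $i\geq1$.

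\subsection{From poles to embeddings}
For a function $\phi$ write $\omega_\phi=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\phi$, and let $\ell=\log(1+|z|^2)$.
The map $z\mapsto z/\sqrt{\pi(1+|z|^2)}$ identifies $(\C^2,\omega_\ell)$ equivariantly with $\Int B(1)$.
For the open ellipsoid we use the potentials
\[
 \phi_\delta(u,v)=\log\Big((\delta^{1/\alpha}+|u|^2)^\alpha+(\delta^{1/\beta}+|v|^2)^\beta\Big),\qquad0\leq\delta\leq1,
\]
which increase with $\delta$.

\begin{lemma}\label{lma:model}
For $\delta>0$ the function $\phi_\delta$ is strictly plurisubharmonic, and there is a $\Z_n$-equivariant symplectomorphism $\Psi_\delta\colon(\C^2,\omega_{\phi_\delta})\to\Int E(\alpha,\beta)$.
For each compact $C\subseteq\Int E(\alpha,\beta)$, the sets $\Psi_\delta^{-1}(C)$ shrink to the origin as $\delta\to0$.
\end{lemma}

\begin{proof}
Since $\phi_\delta(\delta^{1/2\alpha}u,\delta^{1/2\beta}v)=\phi_1(u,v)+\log\delta$, everything follows from the case $\delta=1$ by rescaling.
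Put $x_1=|u|^2$ and $x_2=|v|^2$.
The function $\log(e^s+e^t)$ is convex and strictly increasing in each variable.
Applying it to $\alpha\log(1+x_1)$ and $\beta\log(1+x_2)$ shows that $\phi_1$ is strictly plurisubharmonic.
The moment map of $\omega_{\phi_1}$ has components $x_m\,\partial_{x_m}\phi_1$, so
\[
 \Psi_1(u,v)=\Big(u\sqrt{\partial_{x_1}\phi_1/\pi},\ v\sqrt{\partial_{x_2}\phi_1/\pi}\Big)
\]
pulls $\omega_\std$ back to $\omega_{\phi_1}$.
Moreover
\[
 1-Q_{\alpha,\beta}\circ\Psi_1=\frac{(1+x_1)^{\alpha-1}+(1+x_2)^{\beta-1}}{(1+x_1)^\alpha+(1+x_2)^\beta}
\]
is positive and tends to $0$ at infinity.
So $\Psi_1$ is a proper local diffeomorphism to $\Int E(\alpha,\beta)$, and hence a diffeomorphism.
\end{proof}

\begin{lemma}\label{lma:pole}
Let $G$ be a smooth, $\Z_n$-invariant, plurisubharmonic function on $\C^2\setminus0$, and let $(u,v)$ be equivariant holomorphic coordinates near $0$.
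Suppose that, for some $a,b>0$,
\[
 G\leq\ell+O(1)\ \text{ at infinity},\qquad G\leq\log\big(|u|^{2a}+|v|^{2b}\big)+O(1)\ \text{ near }0.
\]
Then $(0,a)\times(0,b)\subseteq\ce_n^\eq$.
\end{lemma}

\begin{proof}
It suffices to embed a neighbourhood of any compact set $C\subseteq\Int E(\alpha,\beta)$, for any $\alpha<a$ and $\beta<b$.
For small $\varepsilon>0$ the function $G'=(1-2\varepsilon)G+\varepsilon\ell$ is strictly plurisubharmonic, and
\[
 G'-\ell\to-\infty\ \text{ at infinity},\qquad G'-\phi_0(u,v)\to-\infty\ \text{ at }0.
\]
We glue with a regularised maximum $\rmax(s,t)=\frac12(s+t+\rho(s-t))$, where $\rho$ is smooth and convex and $\rho(x)=|x|$ for $|x|\geq1$.
It equals $\max(s,t)$ when $|s-t|\geq1$, and it preserves smooth strictly plurisubharmonic functions.

Fix a small closed ball $V$ in the coordinates $(u,v)$.
Choose a constant $c$ with $G'>\phi_1+c+1$ on $\partial V$, and then a smaller open ball $U$ with $G'<\phi_0+c-1$ on $U\setminus0$.
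By Lemma \ref{lma:model} there is $\delta\in(0,1]$ with $\Psi_\delta^{-1}(C)\subseteq U$.
Define
\[
 \psi=\rmax(G',\phi_\delta+c)\ \text{ on }V,\qquad\psi=G'\ \text{ outside }V.
\]
Since $\phi_0\leq\phi_\delta\leq\phi_1$, the two definitions agree near $\partial V$, and $\psi=\phi_\delta+c$ on $U$.
So $\psi$ is smooth, invariant and strictly plurisubharmonic on all of $\C^2$.

For large $c'$, the function $\psi'=\rmax(\psi,\ell-c')$ equals $\psi$ on $V$ and equals $\ell-c'$ outside a compact set.
Thus $\Psi_\delta^{-1}$ embeds a neighbourhood of $C$ equivariantly into $(\C^2,\omega_{\psi'})$.
The linear path from $\omega_{\psi'}$ to $\omega_\ell$ consists of K\"ahler forms, and their difference has an invariant, compactly supported primitive.
Moser's argument now identifies $(\C^2,\omega_{\psi'})$ equivariantly with $(\C^2,\omega_\ell)\cong\Int B(1)$.
\end{proof}

\subsection{The polynomials}
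Let $k=n+2$, and grade $\C[x,y,w]$ by $\deg x=\deg y=1$ and $\deg w=n$.
Put
\[
 h=xyw-x^k-y^k,\qquad f_{-1}=xw-y^{k-1},\quad f_0=x,\quad f_1=y,\quad f_2=yw-x^{k-1}.
\]
The next proof is the usual argument for the Laurent phenomenon in rank two \cite{FZ02}.

\begin{lemma}\label{lma:polynomials}
This sequence continues to homogeneous polynomials $f_i$ of degree $l_i$ with
\begin{equation}\tag{$R_i$}
 f_{i-1}f_{i+1}=f_i^k+h^{l_i}\qquad(i\geq0).
\end{equation}
For $i\geq0$, the common zeros of $f_i$ and $f_{i+1}$ lie in $\{x=y=0\}$.
\end{lemma}

\begin{proof}
The relations $(R_0)$ and $(R_1)$ hold by inspection.
Suppose that $(R_0),\dots,(R_i)$ hold, with $i\geq1$, and let $1\leq m\leq i$.
At a common zero of $f_m$ and $f_{m+1}$ we have $h=0$ by $(R_m)$, and then $f_{m-1}=0$ by $(R_{m-1})$.
Descending, we reach $f_0=f_1=0$.
This proves the claim about zeros, and shows that $f_{i-1}$ and $f_i$ are coprime.
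Modulo $f_i$, the relations $(R_i)$ and $(R_{i-1})$ give
\[
 f_{i-1}^k\big(f_{i+1}^k+h^{l_{i+1}}\big)\equiv h^{kl_i}+f_{i-1}^kh^{l_{i+1}}=h^{l_{i+1}}\big(h^{l_{i-1}}+f_{i-1}^k\big)\equiv0.
\]
So $f_{i+2}=(f_{i+1}^k+h^{l_{i+1}})/f_i$ is a polynomial, homogeneous of degree $kl_{i+1}-l_i=l_{i+2}$.
\end{proof}

Now set $w=1$.
Then $f_i$ is a polynomial on $\C^2$ of degree at most $l_i$, and $|f_i|$ is $\Z_n$-invariant.
The curve $\{h=0\}$ has a node at the origin.
Substituting $y=x\eta$ gives $h=x^2\big(\eta-x^n(1+\eta^k)\big)$, so one branch is a graph $y=\gamma(x)$, where $\gamma(x)/x=x^n+\dotsb$ is a power series in $x^n$.
The other branch is $x=\gamma(y)$.
Hence
\[
 u=x-\gamma(y),\qquad v=y-\gamma(x)
\]
are equivariant coordinates near $0$, and with various units $e_m$ we have
\begin{equation}\label{eq:local}
 h=e_1uv,\qquad x=e_2u+e_3v^{n+1},\qquad y=e_4u^{n+1}+e_5v.
\end{equation}
Give $u$ and $v$ weights $s,t>0$, and let $\nu(f)$ be the least weight of a monomial in the Taylor series of $f$.
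Then $\nu(fg)=\nu(f)+\nu(g)$ and $\nu(f+g)\geq\min(\nu(f),\nu(g))$.

\begin{lemma}\label{lma:order}
For $i\geq0$ we have $\nu(f_i)=\min(l_{i+1}s,\,l_{i-1}t)$.
\end{lemma}

\begin{proof}
On the axes $\{v=0\}$ and $\{u=0\}$ the relation $(R_i)$ reads $f_{i-1}f_{i+1}=f_i^k$.
Starting from \eqref{eq:local}, it follows that $f_i$ vanishes along these axes to orders exactly $l_{i+1}$ and $l_{i-1}$ respectively.
This gives the inequality $\leq$.
The inequality $\geq$ holds for $i=0,1$ by \eqref{eq:local}, and by induction
\begin{align*}
 \nu(f_{i+1})&\geq\min\big(kl_{i+1}s,\ kl_{i-1}t,\ l_is+l_it\big)-\min(l_is,\,l_{i-2}t)\\
 &\geq\min\big(kl_{i+1}s-l_is,\ kl_{i-1}t-l_{i-2}t,\ l_it\big)=\min(l_{i+2}s,\,l_it).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:construction}]
Let $a=l_{j+1}/l_j$ and $b=l_j/l_{j+1}$, and take the weights $s=1/a$ and $t=1/b$.
Lemma \ref{lma:order} and \eqref{eq:identities} give $\nu(f_j)=l_j$ and $\nu(f_{j+1})=l_{j+1}$.
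Put $\varrho=|u|^a+|v|^b$, so that $|u|\leq\varrho^s$ and $|v|\leq\varrho^t$.
Then $f_j=O(\varrho^{l_j})$ and $f_{j+1}=O(\varrho^{l_{j+1}})$ near $0$.
These two polynomials have no other common zero, and their degrees are at most $l_j$ and $l_{j+1}$.
So
\[
 G=\frac1{l_jl_{j+1}}\log\Big(|f_j|^{2l_{j+1}}+|f_{j+1}|^{2l_j}\Big)
\]
satisfies the hypotheses of Lemma \ref{lma:pole}.
\end{proof}

\subsection{The obstruction}
We use the following standard fact.

\begin{theorem}[\cite{KM94,Ta95}; see also \cite{LL01}]\label{thm:SW}
Let $(N,\omega)$ be a closed connected symplectic $4$-manifold with $b_1=0$ and $b^+=1$, and let $K=-c_1(N)$.
If an integral class $A$ satisfies $A^2\geq K\cdot A$, then $\omega(A)\geq0$ or $\omega(K-A)\geq0$.
\end{theorem}

Indeed, by the wall-crossing formula one of $A$ and $K-A$ has non-zero Seiberg--Witten invariant in the chamber determined by $\omega$, and Taubes showed that such a class has non-negative area.

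\begin{proof}[Proof of Proposition \ref{prop:obstruction}]
Write $(q,d,p)=(l_{i-1},l_i,l_{i+1})$ with $i\geq1$, and put $t_0=d/pq$.
By \eqref{eq:recursion} and \eqref{eq:identities}, the number $r=(p-q)/n$ is a positive integer, $p+q=(n+2)d$, and $pq=d^2+n$.
The point to be excluded is $(t_0p,t_0q)$.
If it lies in the open set $\cp_n$, then $E(tp,tq)/\Z_n$ has a centred embedding for all $t>t_0$ close to $t_0$.

Cut $P_n$ along the image of $B(tq)/\Z_n$.
Shrinking this ball deforms the result into $M$, so \eqref{eq:classes} applies, and the symplectic form has class $\frac1n(S-tqZ)$.
The rest of the ellipsoid is toric, with action coordinates $\pi|z_2|^2$ and $(\pi|z|^2-tq)/n$.
Its moment image is the triangle with vertices $(0,0)$, $(tq,0)$ and $(0,tr)$.
The Euclidean algorithm divides this triangle into standard triangles of sizes $tw_1,\dots,tw_m$, where the $w_j$ are positive integers with
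\[
 \sum w_j^2=qr,\qquad\sum w_j=q+r-\gcd(q,r);
\]
see \cite{McD09,McDSch12}.
Over the interior of the $j$th triangle there is a ball of capacity $t_0w_j<tw_j$, by \cite{Tr95}.
Blow up these balls.
We obtain a manifold $(N,\omega)$ with $b_1=0$, $b^+=1$ and exceptional classes $E_j$, and
\[
 [\omega]=\frac{S-tqZ}n-t_0\sum w_jE_j,\qquad-K=\frac{(n+2)S+(n-2)Z}n-\sum E_j.
\]
Consider the class
\[
 A=\frac{dS-qZ}n-\sum w_jE_j=\frac{d-q}n\,S+qF-\sum w_jE_j,
\]
which is integral by \eqref{eq:identities}.
We compute
\begin{align*}
 A^2&=\frac{d^2-q^2}n-qr=\frac{d^2-pq}n=-1,\\
 -K\cdot A&=\frac{(n+2)d+(n-2)q}n-\sum w_j=q+r-\sum w_j\geq1,\\
 n\,\omega(A)&=d-tq^2-nt_0qr=-(t-t_0)q^2,\\
 -n\,\omega(K)&=n+2+(n-2)tq-nt_0\sum w_j>n+2-t_0(p+q)=\frac{n(n+2)}{pq}.
\end{align*}
Thus $A^2\geq K\cdot A$, while $\omega(A)$ and $\omega(K-A)$ are both negative for $t$ close to $t_0$.
This contradicts Theorem \ref{thm:SW}.
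\end{proof}

\section{Proving \texorpdfstring{$\cp_n\subseteq\ce_n^\eq$ and $\cp_n\subseteq\ce_n$}{that centred embeddings avoid infinity}}\label{sec:push}

\begin{proposition}\label{prop:disjoin}
If $(\alpha,\beta)\in\cp_n$, then $E(\alpha,\beta)/\Z_n$ has a centred embedding into $P_n\setminus\Sigma_\infty=\Int B(1)/\Z_n$.
\end{proposition}

\begin{corollary}\label{cor:disjoin}
We have $\cp_n\subseteq\ce_n^\eq$, and $\cp_n\subseteq\ce_n$ for $n\in\{2,4\}$.
\end{corollary}

\begin{proof}
Take the embedding from Proposition \ref{prop:disjoin}.
A punctured ellipsoid is simply connected, so the embedding has a unique lift to $\C^2$ that is the identity near $0$.
By uniqueness of lifts it is equivariant, and hence injective because $\Z_n$ acts freely away from $0$.
For $n\in\{2,4\}$, transport the embedding by Lemma \ref{lma:cover} and extend it by the identity over $L_n$.
\end{proof}

The proposition rests on two lemmas.
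The first is a routine application of Gromov's method.

\begin{lemma}\label{lma:sphere}
Let $J$ be a tame almost complex structure on $P_n$ that is standard near $o$.
Then $\Sigma_\infty$ is isotopic, through symplectic spheres in $P_n\setminus\{o\}$, to a $J$-holomorphic sphere.
\end{lemma}

\begin{proof}
Choose a path of tame structures $J_t$, all standard on a fixed neighbourhood of $o$, such that $J_1=J$ and $\Sigma_\infty$ is $J_0$-holomorphic.
They lift to the resolution $M$.
There they make $Z$ holomorphic, and are tamed by a blow-up form of class $\frac1n(S-\varepsilon Z)$ for small $\varepsilon>0$.

Let $aS+cF$ be the class of a simple $J_t$-sphere other than $Z$.
Positivity of intersections with $Z$, positivity of area and the adjunction inequality give
\[
 c\geq0,\qquad na+c\geq1,\qquad(a-1)(na+2c-2)\geq0.
\]
So either $a\geq1$, or $(a,c)=(0,1)$.
As $Z=S-nF$, a stable $J_t$-curve of genus $0$ in class $S$ is therefore of one of two kinds.
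It is a single sphere, which is embedded by adjunction and disjoint from $Z$; or its image is the union of $Z$ and at most $n$ spheres in class $F$.

Spheres in class $F$ are embedded and automatically regular \cite{HLS97}.
As $t$ varies, those with two marked points form a manifold of dimension $7<\dim(M\times M)$.
By Sard's theorem we can perturb $n+1$ distinct points of $\Sigma_\infty$ slightly so that, for every $t$, no two of them lie on one $J_t$-sphere in class $F$.
Curves of the second kind cannot contain all of these points.
So the space of pairs $(t,\Sigma)$, where $\Sigma$ is a $J_t$-sphere in class $S$ through the points, is compact.

The normal bundle of such a sphere has degree $n$, and imposing the $n+1$ point constraints lowers this to $-1$.
So the constrained problem has index $0$ and is automatically regular \cite{HLS97}, and our space is a covering of $[0,1]$.
For the same reason $\Sigma_\infty$ deforms, through $J_0$-spheres, to one containing the perturbed points.
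Lifting $[0,1]$ from this sphere gives the isotopy.
\end{proof}

The second lemma is the key to Theorem \ref{thm:dictionary}.
Write $Q=Q_{\alpha,\beta}$.

\begin{lemma}\label{lma:push}
For each $\lambda>1$ there is a smooth family $(\Theta_s)_{s\geq0}$ of equivariant diffeomorphisms of $\C^2$, supported in $\{Q<\lambda\}$ and with $\Theta_0=\mathrm{id}$, such that
\begin{enumerate}
\item $\Theta_s(E(\alpha,\beta))$ shrinks to the origin as $s\to\infty$;
\item $d\Theta_s^{-1}$ takes complex lines to symplectic planes.
\end{enumerate}
\end{lemma}

\begin{proof}
The gradient $Y$ of $Q$ has the complex linear flow $\Lambda^\tau(z)=(e^{2\pi\tau/\alpha}z_1,e^{2\pi\tau/\beta}z_2)$.
Choose a smooth non-decreasing function $\chi$ that equals $-1$ on $[0,1]$ and vanishes near $[\lambda,\infty)$.
Put
\[
 \Theta_s(z)=\Lambda^{s\chi(Q(z))}(z).
\]
This map is an increasing bijection on each non-constant flow line.
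It equals $\Lambda^{-s}$ on $E(\alpha,\beta)$, which gives (1).
Its differential is
\[
 d\Theta_s=\Lambda^{s\chi(Q)}\circ T,\qquad T\xi=\xi+s\chi'(Q)\langle Y,\xi\rangle Y.
\]
The map $T$ stretches $\R Y$ by a factor $\kappa\geq1$ and fixes the orthogonal complement.
In particular $\Theta_s$ is a diffeomorphism.
Decompose $\xi\neq0$ as $\xi_1+\xi_2\in\C Y\oplus(\C Y)^\perp$.
Then
\[
 \omega_\std\big(T^{-1}\xi,\,T^{-1}(\sqrt{-1}\,\xi)\big)=\kappa^{-1}|\xi_1|^2+|\xi_2|^2>0.
\]
Since $\Lambda^\tau$ preserves complex lines, this gives (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:disjoin}]
A centred embedding $\iota$ is defined near $\{Q\leq\lambda\}/\Z_n$ for some $\lambda>1$.
Choose a tame $J$ on $P_n$ that is the push-forward of the standard structure on the image of this set.
Let $\Sigma\subseteq P_n\setminus\{o\}$ be the $J$-sphere from Lemma \ref{lma:sphere}.
Transport $\Theta_s$ to $P_n$ by $\iota$, extending it by the identity.
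By Lemma \ref{lma:push} the spheres $\Theta_s^{-1}(\Sigma)$ are symplectic and miss $o$, and for large $s$ they miss $\iota(E(\alpha,\beta)/\Z_n)$.

We have thus moved $\Sigma_\infty$ off the ellipsoid through symplectic spheres in $P_n\setminus\{o\}$.
Such an isotopy is induced by a Hamiltonian isotopy $g_t$ \cite[Proposition 0.3]{ST05}, which we may cut off near $o$.
Then $g_1^{-1}\circ\iota$ is centred and misses $\Sigma_\infty$.
\end{proof}

\section{Proving \texorpdfstring{$\ce_n^\sing\subseteq\cp_n$ and $\ca_n\subseteq\cp_n$}{that embeddings can be centred}}\label{sec:centre}

It remains to make embeddings standard near their cores, along the lines of \cite{AH26}.
For the cotangent bundles we need the following result.

\begin{theorem}[Hind \cite{Hi04}; Li--Wu {\cite[Section 6.4.1]{LiWu12}}]\label{thm:Lag}
For $n\in\{2,4\}$, every Lagrangian submanifold of $X_n$ diffeomorphic to $L_n$ is Hamiltonian isotopic to $L_n$.
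\end{theorem}

\begin{proposition}\label{prop:centre}
We have $\ce_n^\eq\subseteq\ce_n^\sing\subseteq\cp_n$, and $\ca_n\subseteq\cp_n$ for $n\in\{2,4\}$.
\end{proposition}

\begin{proof}
Call $o$, respectively $L_n$, the core.
Suppose that the germ of an embedding $\iota$ along the core is joined to the identity by a smooth path of symplectic germs that preserve the core.
The core has $H^1(\,\cdot\,;\R)=0$, so this path is generated by Hamiltonians.
Cutting them off gives a symplectomorphism $g$ of the target that agrees with $\iota$ near the core.
Then $g^{-1}\circ\iota$ is the identity near the core, and so is a centred embedding; in the case of $L_n$ we use Lemma \ref{lma:cover} here.
It remains to find such a path.

Let $\iota$ be an orbifold embedding, with local lift $\tilde\iota$ and $T=d\tilde\iota(0)$.
Then $T\zeta=\rho(\zeta)T$ for an automorphism $\rho$ of $\Z_n$.
Taking real traces shows that $\zeta$ and $\rho(\zeta)$ have the same real part.
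Their imaginary parts have the same sign, because $T$ is symplectic and $\omega_\std(z,\zeta z)=|z|^2\operatorname{Im}\zeta$.
So $\rho$ is the identity.
The equivariant germs $t^{-1}\tilde\iota(tz)$ join $\tilde\iota$ to $T$.
Finally, $T$ lies in the centraliser of $\Z_n$ in $\mathrm{Sp}(4;\R)$.
This is $\mathrm{Sp}(4;\R)$ for $n=2$ and $U(2)$ for $n\geq3$, and both groups are connected.

Now let $\iota$ embed $D_n(\alpha,\beta)$ into $X_n$.
By Theorem \ref{thm:Lag} we may assume that $\iota(L_n)=L_n$.
Every diffeomorphism of $S^2$ or $\R P^2$ is isotopic to an isometry \cite{Sm59,EE69}, and cotangent lifts of isometries descend to the cut $X_n$.
So we may also assume that $\varphi=\iota|_{L_n}$ is isotopic to the identity.
Let $m_t$ be fibrewise multiplication by $t$ in $T^*L_n$.
The symplectic germs $m_t^{-1}\circ\iota\circ m_t$ extend smoothly to $t=0$, where they give the cotangent lift of $\varphi$.
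Lifting an isotopy from $\varphi$ to the identity completes the path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dictionary}]
Corollary \ref{cor:disjoin} and Proposition \ref{prop:centre} give
\[
 \cp_n\subseteq\ce_n^\eq\subseteq\ce_n^\sing\subseteq\cp_n
 \qquad\text{and, for }n\in\{2,4\},\qquad
 \cp_n\subseteq\ce_n\subseteq\ca_n\subseteq\cp_n.\qedhere
\]
\end{proof}

\end{document}
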